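\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,tikz}
\newcommand{\flavorbar}[8]{\begin{scope}[shift={(0,#1)}]
\fill[red!70] (0,0)--(#3,0)--(#6,1)--(0,1)--cycle;
\fill[green!60] (#3,0)--(#4,0)--(#7,1)--(#6,1)--cycle;
\fill[blue!50] (#4,0)--(#5,0)--(#8,1)--(#7,1)--cycle;
\draw (0,0) rectangle (1,1); \node[left] at (0,0.5) {#2};
\end{scope}}

\begin{document}

\title{Graphical Summary of Neutrino Mixing for Any Number of Sterile Neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The flavor content of the three light neutrino mass eigenstates is commonly
drawn as a bar diagram, under the assumption that the $3\times3$ mixing matrix
is unitary. In this letter we remove that assumption. We prove that, for any
number of sterile neutrinos and any size of mixing, the diagram is a three
neutrino diagram with pieces erased: a single unitary $3\times3$ matrix bounds
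all nine probabilities from above. Lower limits on these probabilities can
therefore be met with sterile neutrinos only if they can be met without them,
and six explicit inequalities decide whether they can. With four or more
active flavors the erasure property would fail. We also find the exact range
of the sterile piece of each bar and include it in the diagram.
\end{abstract}

\maketitle

Solar, atmospheric, reactor and accelerator experiments have now measured two
mass splittings and three mixing angles. A global analysis that includes the
2026 JUNO data~\cite{global} favors the normal ordering and gives, for this
ordering,
\begin{eqnarray}
0.289 < & \sin^2\theta_{12} & < 0.322 \nonumber\\
0.444 < & \sin^2\theta_{23} & < 0.574 \\
0.0205 < & \sin^2\theta_{13} & < 0.0238 \nonumber
\end{eqnarray}
at $3\sigma$. The CP phase $\delta$ remains poorly known.

Mena and Parke~\cite{MP} pointed out that each $\sin^2\theta$ is, up to small
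corrections, the probability of a given flavor in a given mass eigenstate.
They drew the nine probabilities as three bars and used the thickness of the
bars to show the allowed ranges. Their construction, like the fit above,
assumes that there are only three neutrinos.

This assumption is tested at the level of a few per cent when the extra states
are light enough to be produced. Let $a_\alpha$ be the total weight of flavor
$\alpha$ in the extra states. From the oscillation limits of
Ref.~\cite{Blennow}, a recent study with two extra states above 10~eV and real
mixing~\cite{Flieger} finds
\begin{equation}
a_e\le0.017,\qquad a_\mu\le0.024,\qquad a_\tau\le0.057 .
\label{bench}
\end{equation}
These values are comparable to the uncertainties shown in the diagram. We use
them only for illustration.

Two tools are available when unitarity is given up. The Cauchy--Schwarz
inequality limits the failure of each unitarity triangle to
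close~\cite{Antusch,PRL,Ellis}. This is a necessary condition on two rows or
two columns at a time. The exact condition is that no singular value of the
$3\times3$ matrix exceed one~\cite{Bielas,Flieger}. However, this condition
involves the phases of the matrix elements, which the diagram does not
contain, and it has been applied by numerical sampling. Here we obtain
necessary and sufficient conditions on the probabilities alone, for two
questions: which lower limits on the whole diagram can be met, and how large
the sterile part of a bar can be.

With $n$ sterile neutrinos the mixing matrix is unitary of order $3+n$. Write
its three active rows as $(N,\Theta)$, where the $3\times3$ block $N$ belongs
to $\nu_1,\nu_2,\nu_3$. Nothing is assumed about the masses of the other
states. The diagram displays the table $P_{\alpha i}=|N_{\alpha i}|^2$, whose
row and column deficits are
\begin{equation}
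a_\alpha=1-\sum_iP_{\alpha i},\qquad b_i=1-\sum_\alpha P_{\alpha i}.
\label{deficits}
\end{equation}
Thus $b_i$ is the sterile content of $\nu_i$, and
$\sum a_\alpha=\sum b_i\equiv\epsilon$. We call a nonnegative table
\emph{normalized} if all its deficits vanish. It is a \emph{three neutrino
table} if $B_{\alpha i}=|U_{\alpha i}|^2$ for a unitary $3\times3$ matrix $U$.
In the standard parametrization this means
\begin{eqnarray}
&&B_{e3}=s_{13}^2,\quad B_{e2}=c_{13}^2s_{12}^2,\quad
B_{\mu3}=c_{13}^2s_{23}^2, \nonumber\\
&&B_{\mu1}=c_{23}^2s_{12}^2+s_{13}^2s_{23}^2c_{12}^2 \label{three}\\
&&\qquad\quad+\,2s_{13}s_{12}c_{12}s_{23}c_{23}\cos\delta , \nonumber
\end{eqnarray}
with the other five entries fixed by normalization. These are the tables
drawn in Ref.~\cite{MP}. Our main result is the following.

\medskip\noindent
\emph{For every $3+n$ model there is a three neutrino table $B$ such that, for
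all nine entries at once,}
\begin{equation}
B_{\alpha i}-\min(a_\alpha,b_i)\ \le\ P_{\alpha i}\ \le\ B_{\alpha i}.
\label{main}
\end{equation}

The left inequality follows from the right one, because $B-P$ is then
nonnegative with row sums $a_\alpha$ and column sums $b_i$. No normalized
table can have a smaller summed absolute deviation from $P$ in any row or
column, so $B$ is optimal in all six simultaneously. In contrast, the usual
factorizations $N=(1-\eta)V$ and $N=(1-\alpha)U$~\cite{Blennow} shift the
probabilities in either direction from those of the unitary factor.

A theorem of von Neumann says that a table with nonnegative deficits lies
below some normalized table~\cite{MO}. That does not give Eq.~(\ref{main}),
since the three neutrino tables form a proper, nonconvex subset of the
normalized ones~\cite{Bengtsson}. We have not found Eq.~(\ref{main}) in either
the neutrino or the matrix literature.

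We prove a stronger statement, which needs two definitions. For an entry
$(\alpha,i)$ of a normalized table, let $\beta,\gamma$ be the other rows and
$j,k$ the other columns, and put
\begin{equation}
g_{\alpha i}(B)=\Big(\sqrt{B_{\beta j}B_{\gamma k}}
-\sqrt{B_{\beta k}B_{\gamma j}}\Big)^2-B_{\alpha i}.
\label{g}
\end{equation}
Next let $L$ be a table of lower limits, with zero wherever nothing is known.
Define its deficits $a_\alpha,b_i$ as in Eq.~(\ref{deficits}), and suppose
they are nonnegative. For each of the six one-to-one assignments $\sigma$ of
columns to rows, set $m_\alpha=\min(a_\alpha,b_{\sigma(\alpha)})$ and
\begin{equation}
B^\sigma_{\alpha i}=L_{\alpha i}+m_\alpha\delta_{i,\sigma(\alpha)}
+\frac{(a_\alpha-m_\alpha)(b_i-m_{\sigma^{-1}(i)})}
{\sum_\beta(a_\beta-m_\beta)} ,
\label{fill}
\end{equation}
omitting the last term if its denominator vanishes. This is the maximal
coupling of probability theory. It gives a normalized table $B^\sigma\ge L$
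with as much as possible added to the entries $(\alpha,\sigma(\alpha))$.
Inequalities between tables are meant entry by entry.

\medskip\noindent
\emph{For any nonnegative table $L$ the following are equivalent.}

\emph{(A) Some $3+n$ model has $P\ge L$.}

\emph{(B) Some three neutrino table has $B\ge L$.}

\emph{(C) The deficits of $L$ are nonnegative and}
\begin{equation}
\min_\alpha\ g_{\alpha\sigma(\alpha)}(B^\sigma)\le0
\quad\mbox{\emph{for all six} }\sigma .
\label{six}
\end{equation}

Taking $L=P$ gives Eq.~(\ref{main}). Since (B) implies (A) with $n=0$, it
remains to show that (C) implies (B) and that (A) implies (C).

We begin with the normalized tables that are not three neutrino tables. By
normalization, $B_{\alpha j}=1-B_{\beta j}-B_{\gamma j}$ and so on, while
$B_{\alpha i}+1$ is the sum of the four entries under the square roots in
Eq.~(\ref{g}). Multiplying out gives
\begin{eqnarray}
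g_{\alpha i}&=&B_{\alpha j}B_{\alpha k}
-\Big(\sqrt{B_{\beta j}B_{\beta k}}+\sqrt{B_{\gamma j}B_{\gamma k}}\Big)^2
\nonumber\\
&=&B_{\beta i}B_{\gamma i}
-\Big(\sqrt{B_{\beta j}B_{\gamma j}}+\sqrt{B_{\beta k}B_{\gamma k}}\Big)^2 .
\quad\label{sides}
\end{eqnarray}
So $g_{\alpha i}>0$ says that side $\alpha$ is too long for the unitarity
triangle of columns $j,k$ to close. It equally says that side $i$ is too long
for the triangle of rows $\beta,\gamma$.

It is well known that $B$ is a three neutrino table as soon as one of the six
triangles closes~\cite{AYP,JS}. Indeed, phases can then be chosen to make two
columns, or two rows, orthonormal, and their unitary completion has the
required moduli by normalization. For any other normalized table all six
triangles fail, each with exactly one side too long. By Eq.~(\ref{sides}),
$g_{\alpha i}$ is then positive at exactly one entry of each row and of each
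column. Hence the normalized tables that are not three neutrino tables are the
union of six \emph{disjoint, relatively open} sets,
\begin{equation}
H_\sigma=\{B:\ g_{\alpha\sigma(\alpha)}(B)>0\ \mbox{for all }\alpha\}.
\end{equation}
Equation~(\ref{six}) states that $B^\sigma$ is not in $H_\sigma$.

Now assume (C) and pick any $B^\sigma$. If it is a three neutrino table, (B)
holds. Otherwise it lies in some $H_{\sigma'}$, whereas $B^{\sigma'}$ does
not. Every table on the straight segment from $B^\sigma$ to $B^{\sigma'}$ is
normalized and lies above $L$. The segment is connected and is not contained
in a single one of the six disjoint open sets, so they cannot cover it. It
therefore contains a three neutrino table. This proves (B), and also shows how
to find $B$.

Next assume (A). The deficits of $L$ are clearly nonnegative. Suppose that
$B\equiv B^\sigma$ lies in $H_\sigma$ for some $\sigma$. Number the rows so
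that $\sigma$ is the identity. Two of the three differences
$a_\alpha-b_\alpha$ are nonnegative, or two are nonpositive. Transposition
exchanges these cases and preserves both (A) and our definitions. After
renumbering rows and columns together we may thus take $a_1\ge b_1$ and
$a_2\ge b_2$. The first two columns of Eq.~(\ref{fill}) are then
\begin{equation}
\begin{array}{ll}
B_{11}=1-L_{21}-L_{31},\quad & B_{12}=L_{12},\\
B_{21}=L_{21}, & B_{22}=1-L_{12}-L_{32},\\
B_{31}=L_{31}, & B_{32}=L_{32}.
\end{array}
\label{cols}
\end{equation}

From $g_{11}>0$ and $g_{22}>0$, Eq.~(\ref{sides}) gives
$B_{12}B_{13}>B_{22}B_{23}$ and $B_{21}B_{23}>B_{11}B_{13}$. Multiplying
these, and using also $g_{33}>0$, we have
\begin{eqnarray}
B_{12}B_{21}&>&B_{11}B_{22}, \label{order}\\
\sqrt{B_{31}B_{32}}&>&\sqrt{B_{11}B_{12}}+\sqrt{B_{21}B_{22}} . \label{long}
\end{eqnarray}
It follows that there are numbers $t>u>0$ with
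\begin{equation}
tB_{11}+\frac{B_{12}}{t}+uB_{21}+\frac{B_{22}}{u}<2\sqrt{B_{31}B_{32}} .
\label{tu}
\end{equation}
To see this, take $t=\sqrt{B_{12}/B_{11}}$ and $u=\sqrt{B_{22}/B_{21}}$. Then
$t>u$ is Eq.~(\ref{order}), and Eq.~(\ref{tu}) is Eq.~(\ref{long}). If
$B_{11}=0$ take $t$ large enough instead, and if $B_{22}=0$ take $u$ small
enough.

On the other hand, columns 1 and 2 of the full mixing matrix are orthogonal.
Let $b_1',b_2'$ be the deficits of these columns of $P$. The Cauchy--Schwarz
inequality for their sterile components gives
\begin{equation}
\sqrt{P_{31}P_{32}}\le\sqrt{P_{11}P_{12}}+\sqrt{P_{21}P_{22}}
+\sqrt{b_1'b_2'} .
\label{CS}
\end{equation}
Apply $2\sqrt{xy}\le tx+y/t$ to the first and third terms on the right, and
the same inequality with $u$ to the second. Since $b_2'/t\le b_2'/u$, we find
\begin{eqnarray}
2\sqrt{P_{31}P_{32}}&\le&t(P_{11}+b_1')+uP_{21}+\frac{P_{12}}t
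+\frac{P_{22}+b_2'}u \nonumber\\
&=&t-(t-u)P_{21}-tP_{31} \nonumber\\
&&+\,\frac1u-\Big(\frac1u-\frac1t\Big)P_{12}-\frac{P_{32}}u .
\label{linear}
\end{eqnarray}
Every entry of $P$ in the last expression has a negative coefficient.
Replacing $P$ by $L$ can therefore only raise the right side and lower the
left side. By Eq.~(\ref{cols}), the result is the negation of Eq.~(\ref{tu}).
This contradiction proves (C) and completes the proof.

No expansion in the sterile mixing or in $\sin\theta_{13}$ was used. For given
lower limits, any increasing function of the nine probabilities has the same
maximum for every $n$. This covers each probability separately, and also
quantities that correlate different bars, such as $P_{\mu1}+P_{\tau2}$. If
lower limits on the flavor content ever exclude three neutrino mixing, they
will exclude every sterile extension too.

As an example of Eq.~(\ref{six}), require the six off-diagonal probabilities
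to be at least $\ell$. Normalization allows $\ell=1/2$. For the identity
assignment $g_{\alpha\alpha}=9\ell^2-4\ell$, so $\ell\le4/9$ for every $n$.
This value is reached by $U_{\alpha i}=2/3-\delta_{\alpha i}$.

Equation~(\ref{main}) depends on there being only three active flavors. With
$\omega=e^{2\pi i/3}$, take the orthonormal vectors
$x=(1,\omega,\omega^2,0)/\sqrt3$, $x^*$, $y=(1,1,1,0)/\sqrt3$ and
$z=(0,0,0,1)$. The $4\times4$ matrix with rows $y$, $(x-z)/\sqrt2$, $(x+z)/2$
and $(x+z)/2$ has singular values $1,1,1,0$. It is therefore the active block
of a $4+1$ model, with table
\begin{equation}
P=\frac1{12}\left(\begin{array}{cccc}
4&4&4&0\\ 2&2&2&6\\ 1&1&1&3\\ 1&1&1&3\end{array}\right).
\label{four}
\end{equation}
Suppose a unitary $4\times4$ matrix had squared moduli at least this large.
Its first two rows would have exactly these moduli, as they already sum to
one. Their unitarity triangle is equilateral, so after rephasing and possibly
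complex conjugation they are $y$ and $(x-z)/\sqrt2$. The other two rows span
the orthogonal complement, and the last column forces them to be
$(x+z)/2\pm e^{i\phi}x^*/\sqrt2$ up to phases. Their first three squared
moduli are
\begin{equation}
\frac14\pm\frac{\cos(\phi-4\pi k/3)}{\sqrt{18}},\qquad k=0,1,2 .
\end{equation}
All of these reach $1/12$ only if each cosine is at most $1/\sqrt2$ in
magnitude. But one of the three is always at least $\sqrt3/2$ in magnitude, so
no such unitary matrix exists. Appending a unit block gives a counterexample
for any larger number of flavors.

Returning to three flavors, not every erasure is possible. The missing
probability in a bar is tied to the flavor deficits. Fix one mass eigenstate,
write $p_\alpha=P_{\alpha i}$ and $b=b_i$, and assume that $\epsilon<1$ and
\begin{equation}
2(1-\epsilon)\sqrt{p_\alpha}\ge\epsilon\quad\mbox{for all }\alpha .
\label{mild}
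\end{equation}
For the values in Eq.~(\ref{bench}) this asks only that $p_\alpha\ge0.003$,
well below $\sin^2\theta_{13}$.

\medskip\noindent
\emph{The numbers $p_\alpha$ and $a_\alpha$ occur together in some $3+n$ model
if and only if the four lengths}
\begin{equation}
\sqrt{p_ea_e},\quad\sqrt{p_\mu a_\mu},\quad\sqrt{p_\tau a_\tau},\quad
\sqrt{(1-\epsilon)b}
\label{quad}
\end{equation}
\emph{close a quadrilateral. One sterile neutrino then suffices.}
\medskip

For $n=1$ this is one of the familiar unitarity quadrangles~\cite{GuoXing}.
The point here is that further sterile neutrinos do not relax it.

For the proof, rephase the rows so that the chosen column of $N$ is
$c_\alpha=\sqrt{p_\alpha}$, and put $z_\alpha=\sqrt{p_\alpha a_\alpha}$. The
matrix $D=\Theta\Theta^\dagger=1-NN^\dagger$ is positive semidefinite, with
diagonal $a_\alpha$ and trace $\epsilon$. Hence $N$ is invertible, and
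$N^\dagger(NN^\dagger)^{-1}N=1$ gives
\begin{equation}
c^\dagger(1-D)^{-1}c=1 .
\label{unit}
\end{equation}
The eigenvalues of $D$ are at most $\epsilon$, and
$|D_{\alpha\beta}|\le\sqrt{a_\alpha a_\beta}$. Subtracting
$c^\dagger c=1-b$ from Eq.~(\ref{unit}), we obtain
\begin{equation}
b=c^\dagger D(1-D)^{-1}c\le\frac{c^\dagger Dc}{1-\epsilon}
\le\frac{(\sum_\alpha z_\alpha)^2}{1-\epsilon} .
\label{upper}
\end{equation}
So the fourth side is not too long.

It remains to treat the case where one $z_\alpha$ exceeds the sum of the other
two, say $\Delta=z_1-z_2-z_3>0$. Define
\begin{eqnarray}
w&=&(\sqrt{a_1},-\sqrt{a_2},-\sqrt{a_3})^T, \nonumber\\
v&=&(1-ww^T)^{-1}c=c+\frac{\Delta}{1-\epsilon}\,w .
\end{eqnarray}
For $\beta=2,3$ we have
$\Delta\sqrt{a_\beta}\le\sqrt{a_1a_\beta}\le\epsilon/2$, so by
Eq.~(\ref{mild}) all components of $v$ are nonnegative. The rows of $\Theta$
have lengths $\sqrt{a_\alpha}$, and the triangle inequality gives
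$\|v^T\Theta\|\ge w^Tv=\Delta/(1-\epsilon)>0$. Therefore
$v^TDv\ge(w^Tv)^2$. Any positive definite $M$ satisfies
$c^TM^{-1}c\ge2v^Tc-v^TMv$. With $M=1-D$, Eq.~(\ref{unit}) then yields
\begin{equation}
1\ge2v^Tc-v^T(1-ww^T)v=v^Tc=1-b+\frac{\Delta^2}{1-\epsilon}.
\end{equation}
Thus $\sqrt{(1-\epsilon)b}\ge\Delta$, and the quadrilateral closes.

Conversely, if it closes, choose $w_\alpha=\sqrt{a_\alpha}\,e^{i\phi_\alpha}$
with $|w^\dagger c|^2=(1-\epsilon)b$. For $M=1-ww^\dagger$ we have
$c^\dagger M^{-1}c=1$, so $M^{-1/2}c$ is column $i$ of some unitary matrix
$V$. Then $N=M^{1/2}V$ has column $c$ and row deficits $a_\alpha$. The rows of
$(N,w)$ are orthonormal and so extend to a $3+1$ mixing matrix. This completes
the proof.

This condition does not follow from normalization and the six triangle bounds
of the form of Eq.~(\ref{CS}). Start from the table with all entries $1/3$ and
lower a single entry by a small $\epsilon$. All six triangles still close, yet
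Eq.~(\ref{upper}) would require $1-\epsilon\le1/3-\epsilon$. No number of
sterile neutrinos produces this diagram.

\begin{figure}
\begin{tikzpicture}[x=7cm,y=0.75cm]
\flavorbar{0}{$\nu_1$}{0.680}{0.785}{1}{0.630}{0.727}{0.926}
\flavorbar{1.3}{$\nu_2$}{0.298}{0.712}{1}{0.271}{0.648}{0.910}
\flavorbar{3.3}{$\nu_3$}{0.022}{0.501}{0.998}{0.020}{0.458}{0.912}
\node[below] at (0,0) {0}; \node[below] at (1,0) {1};
\node[below] at (0.5,0) {probability};
\end{tikzpicture}
\caption{Content of the light mass eigenstates for any number of sterile
neutrinos: $\nu_e$ (red), $\nu_\mu$ (green), $\nu_\tau$ (blue) and sterile
(white). The sterile content runs over the exact interval of Eq.~(\ref{range}),
from the lower edge of each bar to the upper edge. The flavor deficits are set
to the limits in Eq.~(\ref{bench}). The active proportions are those of
Eq.~(\ref{three}) at the best fit of Ref.~\cite{global}:
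$\sin^2\theta_{12}=0.3047$, $\sin^2\theta_{13}=0.02218$,
$\sin^2\theta_{23}=0.4908$ and $\delta=1.186\pi$. Each bar is treated
separately; in any one model the three white pieces add up to $\epsilon$.}
\label{fig}
\end{figure}

To draw the result, write $p_\alpha=(1-b)f_\alpha$, where the $f_\alpha$ are
the proportions of the active flavors in the bar. Let
$\Lambda_+=\sum_\alpha\sqrt{f_\alpha a_\alpha}$ and
$\Lambda_-=\max(0,\,2\max_\alpha\sqrt{f_\alpha a_\alpha}-\Lambda_+)$. The
quadrilateral condition becomes
\begin{equation}
\frac{\Lambda_-^2}{1-\epsilon+\Lambda_-^2}\ \le\ b\ \le\
\frac{\Lambda_+^2}{1-\epsilon+\Lambda_+^2},
\label{range}
\end{equation}
and every value in this interval is attained. The upper end does not need
Eq.~(\ref{mild}). It increases with each $a_\alpha$, so it also holds when the
$a_\alpha$ are only upper limits. If a single flavor mixes with the sterile
states, the interval shrinks to a point.

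In Fig.~\ref{fig} the thickness of the bars shows this interval, following the
device of Ref.~\cite{MP}. For the inputs in the caption the ranges are
\begin{eqnarray}
0\le & b_1 & \le0.074 \nonumber\\
0\le & b_2 & \le0.090 \\
0.002\le & b_3 & \le0.088 , \nonumber
\end{eqnarray}
whereas normalization alone gives $0\le b_i\le0.098$.

These numbers illustrate the formulas and are not confidence intervals.
Extracting $P$ from event rates requires a fit with the proper
normalizations~\cite{Blennow}, which we have not performed. The table $B$ in
Eq.~(\ref{main}) need not be unique, and its phase $\delta$ need not be the
one seen in appearance experiments. We also do not have a closed criterion for
simultaneous upper and lower limits on all nine probabilities.

In summary, the probability picture of neutrino mixing extends to any number
of sterile neutrinos, with no approximation.
\begin{itemize}
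\item Every diagram is a three neutrino diagram with pieces erased. Its angles
give $\sin^2\theta_{13}$, $\cos^2\theta_{13}\sin^2\theta_{12}$ and
$\cos^2\theta_{13}\sin^2\theta_{23}$ as upper bounds on $P_{e3}$, $P_{e2}$ and
$P_{\mu3}$, with errors of at most $a_e$, $a_e$ and $a_\mu$.
\item Lower limits on the flavor content can be met if and only if their
deficits are nonnegative and they satisfy the six inequalities of
Eq.~(\ref{six}), whatever the number of sterile states.
\item The sterile content of each mass eigenstate ranges over the interval in
Eq.~(\ref{range}), and one sterile neutrino already reaches all of it.
\end{itemize}
Within the diagram, sterile neutrinos can therefore show themselves only as
missing probability.

\end{document}
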